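\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Schoenberg's Problem via Gaussian Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\|x\|_q$ be the $\ell_q$-norm on $\R^n$, $2<q\le\infty$, and let $B_n(q)$
consist of those $\beta>0$ that make $\exp(-\|x\|_q^\beta)$ a positive definite
function. Schoenberg \cite{S} asked in 1938 for a description of this set. The
answer was completed by Misiewicz \cite{M} for $q=\infty$ and by Koldobsky
\cite{K1} for $q<\infty$: the set is $(0,1]$ when $n=2$ and is empty when
$n\ge3$.

Koldobsky derived this from a theorem on moments. The purpose of this note is
to prove that theorem, in a stronger form, using only a one-dimensional
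Gaussian integral and the basic theorems of Lebesgue integration.

As in \cite{K1}, an even function $f:\R\to\R$ belongs to the class $\phi_n(q)$
if $f(\|x\|_q)$ is the characteristic function $\hat\mu(x)$ of a probability
measure $\mu$ on $\R^n$. In that case $f=\hat\nu$, where $\nu$ is the
distribution of the first coordinate under $\mu$.

\begin{thm}
Suppose that $2<q\le\infty$ and $f=\hat\nu\in\phi_n(q)$. Either of the
following conditions forces $f\equiv1$:
\begin{enumerate}
\item[(i)] $n\ge3$;
\item[(ii)] $n=2$ and $\int_\R|s|\,d\nu(s)<\infty$.
\end{enumerate}
\end{thm}

\begin{cor}[the main theorem of \cite{K1}]
If $q>2$ and $f=\hat\nu\in\phi_n(q)$ is not identically $1$, then
$\int_\R|s|^\beta\,d\nu(s)=\infty$ whenever
\begin{enumerate}
\item[a)] $n\ge3$ and $0<\beta<2$, or
\item[b)] $n=2$ and $1<\beta<2$, or
\item[c)] $n\ge4$ and $-1<\beta<0$.
\end{enumerate}
\end{cor}

Indeed, in cases a) and c) there is no such $f$ at all, by (i). Case b) follows
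from (ii), because $|s|\le1+|s|^\beta$.

To return to Schoenberg's question, let $\beta\in B_n(q)$. Bochner's theorem
puts $f(t)=\exp(-|t|^\beta)$ in $\phi_n(q)$, which by (i) is impossible for
$n\ge3$. If $n=2$ and $\beta>1$, then the formula
$|s|=\frac2\pi\int_0^\infty(1-\cos st)\,t^{-2}\,dt$ gives
$$
\int_\R|s|\,d\nu(s)=\frac2\pi\int_0^\infty\frac{1-\exp(-t^\beta)}{t^2}\,dt
<\infty,
$$
contrary to (ii). Thus $B_2(q)\subset(0,1]$. The reverse inclusion is
classical and, as in \cite{K1}, we quote it: $\exp(-\|x\|^\beta)$ is positive
definite for any norm on $\R^2$ when $0<\beta\le1$; see Ferguson \cite{F}, Herz
\cite{H} and Lindenstrauss \cite{Lin}. This fact plays no part in our proofs.
With $\beta=1$ it shows that for $n=2$ the measure $\nu$ may be the Cauchy
distribution, so no smaller positive moment would suffice in (ii).

Several proofs of these results are known, and we claim no novelty for the
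statements. Dor \cite{D} settled Schoenberg's question for $\beta\ge1$. Part
(i), left open in \cite{K1} for $q<\infty$, is due to Lisitsky \cite{Lis} and
Zastavnyi \cite{Z1,Z2}, and for $q=\infty$ to Misiewicz \cite{M}. Zastavnyi
works with an integrability condition on a derivative of the norm. (For the
work of Lisitsky and Zastavnyi we rely on the accounts in \cite{K2,K3}; the
first of these describes Zastavnyi's proof as simpler than that of \cite{K1}
but still technical.)

The argument closest to ours is the second derivative test of Koldobsky
\cite{K2}; see also the short proof of Schoenberg's conjecture by Koldobsky and
Lonke \cite{KL}. We take two ideas from it: the obstruction is that the norm is
flat to second order in $x_1$ at $x_1=0$, and this can be detected by
integrating against a Gaussian in the other variables. In \cite{K2} these ideas
are applied to a representation of $\|x\|^\beta$ as a mixture of the singular
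kernels $|\langle x,\xi\rangle|^\beta$. That requires Fourier transforms of
distributions, the Radon transform, an approximate identity in $x_1$, and
estimates of the second derivative of the norm on three separate regions. The
outcome is case a). The test was extended to arbitrary $f$ in \cite{K3}, for
$n\ge4$, by means of a further theorem on embeddings in $L_0$.

Our simplification is to use the bounded kernel
$\exp(-\langle x,\xi\rangle^2/2)$ instead. Nothing then needs to be
regularized. The norm enters only through its square, for which the necessary
uniform estimate is just the inequality $\|\cdot\|_q\le\|\cdot\|_2$. The
exponent $\beta$ disappears, and one computation covers all the cases.

\section{Three Elementary Lemmas}

Throughout, $n\ge2$ and $2<q\le\infty$. We write points of
$\R^n=\R\times\R^{n-1}$ as $x=(t,y)$ or $\xi=(\xi_1,\xi')$, and we denote by
$\gamma$ the standard Gaussian probability measure on $\R^{n-1}$. The first
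lemma rests on an observation of L\'evy \cite{Le} and Eaton \cite{E}, which is
also the starting point of \cite{K1}.

\begin{lem}\label{l1}
Let $f=\hat\nu\in\phi_n(q)$ and $\hat\mu(x)=f(\|x\|_q)$. For all $x\in\R^n$,
\begin{equation}\label{g}
g(x):=\int_{\R^n}e^{-\langle x,\xi\rangle^2/2}\,d\mu(\xi)
=\int_\R e^{-s^2\|x\|_q^2/2}\,d\nu(s).
\end{equation}
\end{lem}

\begin{proof}
The variable $\langle x,\xi\rangle$ under $\mu$ and the variable $s\|x\|_q$
under $\nu$ have the same characteristic function $u\mapsto f(u\|x\|_q)$, and
hence the same distribution.
\end{proof}

\begin{lem}\label{l2}
Let $t\in\R$, $\xi\in\R^n$ and $\rho=\rho(\xi)=(1+\|\xi'\|_2^2)^{-1/2}$. Then
$$
\int_{\R^{n-1}}e^{-(t\xi_1+\langle y,\xi'\rangle)^2/2}\,d\gamma(y)
=\rho\,e^{-t^2\rho^2\xi_1^2/2}.
$$
\end{lem}

\begin{proof}
Put $a=t\xi_1$ and $b=\|\xi'\|_2$. Under $\gamma$ the variable
$\langle y,\xi'\rangle$ is distributed as $b$ times a standard normal variable,
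so the integral equals $(2\pi)^{-1/2}\int_\R e^{-((a+bz)^2+z^2)/2}\,dz$. Now
complete the square:
$(a+bz)^2+z^2=\rho^{-2}(z+ab\rho^2)^2+a^2\rho^2$.
\end{proof}

The hypothesis $q>2$ is used only in the next lemma.

\begin{lem}\label{l3}
For $t\ne0$ put $\delta(t,y)=t^{-2}\bigl(\|(t,y)\|_q^2-\|y\|_q^2\bigr)$. Then
$0\le\delta\le1$, and $\lim_{t\to0}\delta(t,y)=0$ for each $y\ne0$.
\end{lem}

\begin{proof}
Let $r=\|y\|_q$. The number $\|(t,y)\|_q$ is the $\ell_q$-norm of the pair
$(t,r)$, so its square lies between $r^2$ and $t^2+r^2$. If $r>0$ and
$q<\infty$, then $(r^q+|t|^q)^{2/q}-r^2=O(|t|^q)=o(t^2)$ as $t\to0$. If
$q=\infty$, then $\delta(t,y)=0$ for $|t|\le r$.
\end{proof}

\section{Proof of Theorem}

Passing to a marginal of $\mu$ shows that $\phi_n(q)\subset\phi_3(q)$ for
$n\ge3$. So we may assume that $n=2$ or $n=3$, and then
\begin{equation}\label{moment}
\int_\R|s|^{3-n}\,d\nu(s)<\infty.
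\end{equation}
For $n=2$ this is the hypothesis, and for $n=3$ the integrand is $1$. With $g$
as in \eqref{g}, we examine in two ways the behavior as $t\to0$ of
$$
J(t)=\frac2{t^2}\int_{\R^{n-1}}\bigl(g(0,y)-g(t,y)\bigr)\,d\gamma(y).
$$
The order of integration may be changed freely, since the kernels in \eqref{g}
are bounded and all the measures are finite.

First use the expression for $g$ in terms of $\nu$. The inequality
$0\le e^{-a}-e^{-b}\le(b-a)e^{-a}$, valid for $a\le b$, gives
$$
0\le J(t)\le\int_\R\int_{\R^{n-1}}\delta(t,y)\,s^2e^{-s^2\|y\|_q^2/2}
\,d\gamma(y)\,d\nu(s).
$$
The density of $\gamma$ is at most $1$. Hence, for $s\ne0$, the substitution
$z=sy$ yields
$$
\int_{\R^{n-1}}s^2e^{-s^2\|y\|_q^2/2}\,d\gamma(y)
\le|s|^{3-n}\int_{\R^{n-1}}e^{-\|z\|_q^2/2}\,dz,
$$
while for $s=0$ the left-hand side vanishes. By \eqref{moment}, the function
$s^2e^{-s^2\|y\|_q^2/2}$ is therefore integrable with respect to
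$\gamma\otimes\nu$. Lemma~\ref{l3} and dominated convergence now show that
$J(t)\to0$.

Next use the expression for $g$ in terms of $\mu$. By Lemma~\ref{l2},
$$
J(t)=\int_{\R^n}\rho\,\frac{1-e^{-t^2\rho^2\xi_1^2/2}}{t^2/2}\,d\mu(\xi).
$$
The integrand is non-negative and tends to $\rho^3\xi_1^2$, so Fatou's lemma
gives
$$
\int_{\R^n}\rho^3\xi_1^2\,d\mu(\xi)\le\lim_{t\to0}J(t)=0.
$$
Since $\rho>0$ everywhere, $\xi_1=0$ for $\mu$-almost every $\xi$. Thus $\nu$
is the unit mass at zero, and $f=\hat\nu\equiv1$. \qed

\end{document}
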